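\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\mf}{\mathfrak}
\newcommand{\g}{\mf{g}}
\newcommand{\h}{\mf{h}}
\newcommand{\laa}{\mf{a}}
\newcommand{\lak}{\mf{k}}
\newcommand{\lal}{\mf{l}}
\newcommand{\so}{\mf{so}}
\newcommand{\su}{\mf{su}}
\newcommand{\gl}{\mf{gl}}
\newcommand{\lasl}{\mf{sl}}
\newcommand{\aff}{\mf{aff}}
\newcommand{\heis}{\mf{heis}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ric}{\operatorname{ric}}
\newcommand{\grad}{\operatorname{grad}}
\newcommand{\Ad}{\operatorname{Ad}}

\swapnumbers
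\theoremstyle{definition}
\newtheorem{de}{Definition}[section]
\newtheorem{ex}[de]{Example}
\theoremstyle{plain}
\newtheorem{lem}[de]{Lemma}
\newtheorem{prop}[de]{Proposition}
\newtheorem{cor}[de]{Corollary}
\newtheorem{theo}[de]{Theorem}

\title{The conformal holonomy algebras of Lorentzian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all conformal holonomy algebras of Lorentzian manifolds that preserve a totally isotropic plane, and realise each of them by an analytic metric with a recurrent lightlike vector field and totally isotropic Ricci tensor. We also treat the remaining cases, and so classify Lorentzian conformal holonomy algebras in every dimension $m\ge3$. No analyticity, completeness or indecomposability is assumed. It follows that every such algebra is a Berger algebra.
\end{abstract}

\section{Introduction}

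A conformal structure carries a canonical connection on its tractor bundle. The holonomy algebra of this connection, the \emph{conformal holonomy algebra}, detects Einstein metrics and other special geometries in the conformal class. In Riemannian signature the possible algebras were classified by S.~Armstrong \cite{Arm}. In Lorentzian signature they lie in $\so(2,m)$, where $m$ is the dimension, and they may preserve a totally isotropic plane. T.~Leistner singled this out as the problematic case for a classification. He proved in \cite[Theorem 1.1]{Lei06} that it occurs precisely if the conformal class contains, locally and off a singular set, a metric with a recurrent lightlike vector field and totally isotropic Ricci tensor. This was extended to all signatures in \cite{LN12}, and to isotropic subspaces of any dimension in \cite{Lis}.

These theorems say when the holonomy is \emph{contained} in the stabiliser of the plane. Our main result says which subalgebras of the stabiliser occur. To state it, let $m=n+2\ge3$ and write $T=\R^{2,m}=V\oplus E\oplus V^*$, with dual totally isotropic planes $V,V^*$ and Euclidean $E=\R^n$. The stabiliser of $V$ is
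\[
\mf p=(\gl(V)\oplus\so(E))\ltimes(V\otimes E\oplus\Lambda^2V),\qquad [v\otimes e,v'\otimes e']=\la e,e'\ra\,v\wedge v'.
\]
By $\aff\subset\gl(V)$ we denote the $2$-dimensional annihilator of a non-zero vector.

We call $\su(q)$ with $q\ge2$, $\mf{sp}(q)$, $\g_2$ and $\mf{spin}(7)$, in their standard holonomy representations, \emph{special}. An algebra is \emph{of Ricci-flat type} if it is special, or $\so(U)$ with $\dim U\ge3$, or $\su(1,q)\subset\so(2,2q)$ with $q\ge2$.

A Riemannian holonomy algebra $\h\subset\so(E)$ splits as $\h_1\oplus\dots\oplus\h_r$, acting on $E=E_0\oplus\dots\oplus E_r$. Here $E_0$ is trivial and $\h_i\subset\so(E_i)$ is irreducible. An $\h$-submodule $N\subset V\otimes E$ is the sum of the spaces $N_i=N\cap(V\otimes E_i)$, and we put
\[
\mu_i=\dim N_i/\dim E_i\in\{0,1,2\}\qquad(i\ge1).
\]
We say that $N_0$ \emph{consists of $s$ chains}, $s\ge0$, if there is an injective linear map $\iota:\bigoplus_{j=1}^s\odot^{d_j}V\to E_0$, with $d_j\ge0$, such that
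\[
N_0=\mathrm{span}\{k\otimes\iota_j(k^{d_j})\mid k\in V,\ 1\le j\le s\}.
\]
Here $\iota_j$ is the restriction of $\iota$ to the $j$-th summand. No orthogonality is required.

\begin{theo}\label{main}
For a subalgebra $\g\subset\so(2,m)$ that preserves a totally isotropic plane, the following are equivalent.
\begin{itemize}
\item[(a)] $\g$ is the conformal holonomy algebra of a connected $m$-dimensional Lorentzian manifold.
\item[(b)] $\g$ is the conformal holonomy algebra of an analytic Lorentzian metric with a recurrent lightlike vector field and totally isotropic Ricci tensor.
\item[(c)] $\g$ is conjugate to
\[
(\laa\oplus\h)\ltimes(N\oplus[N,N])\subset\mf p,
\]
where $\laa$ is one of $0$, $\lasl(V)$, $\aff$, $\gl(V)$, $\h$ is a Riemannian holonomy algebra, $N\subset V\otimes E$ is an $(\laa\oplus\h)$-submodule, $N_0$ consists of $s\ge0$ chains, and:
\begin{itemize}
\item[(1)] if $\mu_i\le1$ or $\laa\subset\lasl(V)$, then $\h_i$ is of Ricci-flat type and $\dim E_i\ge5-\mu_i$;
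\item[(2)] if $\laa=0$, then $s\ne1$ or some $\mu_i=2$;
\item[(3)] if $\laa=\lasl(V)$, then $N\neq0$;
\item[(4)] if $\laa\not\subset\lasl(V)$, then some $\h_i$ with $\mu_i=2$ is not special.
\end{itemize}
\end{itemize}
\end{theo}

The same method handles all other cases and completes the classification.

\begin{theo}\label{rest}
Let $\g\subset\so(2,m)$ preserve no totally isotropic plane. Then $\g$ is a Lorentzian conformal holonomy algebra if and only if
\[
\g=(\g_1\oplus\dots\oplus\g_r)\ltimes y\wedge(T_1\oplus\dots\oplus T_j),\qquad0\le j\le r.
\]
Here $T=T_0\oplus\dots\oplus T_r$ is an orthogonal decomposition, each $\g_i\subset\so(T_i)$ is of Ricci-flat type, $\dim T_i\ge4$ for $1\le i\le j$, and $\dim T_i\ge5$ for $i>j$. If $j>0$, then $y\in T_0$ is a lightlike vector. If $j=0$, the second factor is absent.
\end{theo}

In \cite[Theorem 3.2]{Lei06} the conformal holonomy algebra of a C-space is shown to be a Berger algebra. In Lorentzian signature the C-space hypothesis can be dropped.

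\begin{cor}\label{berger}
Every Lorentzian conformal holonomy algebra in $\so(2,m)$ is the holonomy algebra of a Ricci-flat metric cone of signature $(2,m)$. In particular, it is a Berger algebra.
\end{cor}

The earlier work on the different cases is as follows.
\begin{enumerate}
\item The \emph{irreducible} case of Theorem \ref{rest} is known \cite{DL,Ltn08,ADL}.
\item A \emph{non-degenerate invariant subspace} corresponds to a product of Einstein metrics \cite{Ltn04,Arm}. An \emph{invariant lightlike line} corresponds to a Ricci-flat metric, whose conformal holonomy is the holonomy of $2\,du\,dv+u^2g$ \cite{Lei06}. Alekseevsky, Cort\'es and Leistner \cite{ACL} computed the latter in the indecomposable case, except when there are two orthogonal parallel lightlike vector fields. Much of Theorem \ref{rest} is close to these results.
\item For an \emph{invariant plane} there are the geometric descriptions quoted above, a local description of cones with a parallel null plane \cite{ACL}, and results on pp-waves \cite{Lei06,LN10}. The \emph{metric} holonomy of Ricci-flat and of Ricci-isotropic Lorentzian manifolds was found by Galaev \cite{GalE}. To our knowledge no classification of the conformal holonomy was available in this case.
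\end{enumerate}
For analytic structures in odd dimension, Corollary \ref{berger} also follows from \cite{CGGH}. Our results concern holonomy algebras, that is, connected holonomy groups. We do not study the groups of components.

The paper is organised as follows. Section 2 collects the results we quote. In Section 3 we derive a substitute for Berger's criterion which holds for every conformal structure. It needs no preferred metric, so singular sets cause no difficulty. Sections 4 and 5 construct the metrics that realise the algebras. The theorems are proved in Sections 6 and 7. We end with plane waves and with the lists in dimensions $3$ and $4$.

\section{Conformal holonomy and curvature spaces}

\paragraph{The tractor connection.}
We identify $\Lambda^2T$ with $\so(T)$ by $(a\wedge b)c=\la a,c\ra b-\la b,c\ra a$. Under this identification $v\otimes e\in V\otimes E$ is $v\wedge e$. A metric $g$ in the conformal class splits the tractor bundle as $\cT=\R\mathbf y\oplus TM\oplus\R\mathbf x$, with $\mathbf x,\mathbf y$ lightlike and $\la\mathbf x,\mathbf y\ra=1$. The tractor connection and its curvature are \cite{BEG,Lei06}
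\begin{equation}\label{tractor}
D_X=\nabla_X+\mathbf y\wedge X+\mathbf x\wedge\mathsf P(X),\qquad
\mathcal F(X,Y)=W(X,Y)+\mathbf x\wedge C(X,Y).
\end{equation}
Here $\mathsf P=\frac1{m-2}\big(Ric-\frac{scal}{2(m-1)}g\big)$, and $W$ and $C$ are the Weyl and Cotton tensors. Both $W$ and $C$ are trace-free and satisfy the first Bianchi identity.

The holonomy algebra of an analytic connection does not change on passing to a connected open subset \cite[II.10]{KN}. We use this without comment.

\paragraph{Curvature spaces.}
For $\lak\subset\so(U)$ let $\cK(\lak)$ be the space of algebraic curvature tensors with values in $\lak$. If $\lak$ preserves an orthogonal decomposition of $U$, then each $R\in\cK(\lak)$ is a sum of elements of $\cK(\lak)$ supported on the summands. These are Ricci-flat if $R$ is. Ricci-flat curvature tensors vanish in dimensions at most $3$.

For $\h\subset\so(E)$ with $E$ Euclidean, set
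\[
\cP(\h)=\{P\in E^*\otimes\h\mid\la P(e)e',e''\ra+\la P(e')e'',e\ra+\la P(e'')e,e'\ra=0\}.
\]
Put $\ric P=\sum_aP(e_a)e_a$ for an orthonormal basis $(e_a)$, and $\cP_0(\h)=\ker\ric$. If $R\in\cK(\h)$, then $R(\cdot,e)\in\cP(\h)$. It lies in $\cP_0(\h)$ if $R$ is Ricci-flat.

\begin{theo}\label{quoted}
\begin{enumerate}
\item \cite{Lei07} An algebra $\h\subset\so(E)$ is spanned by the values of the elements of $\cP(\h)$ if and only if it is a Riemannian holonomy algebra. In that case $\cP(\h)=\bigoplus_{i\ge1}\cP(\h_i)$, where the elements of $\cP(\h_i)$ vanish on $E_i^\perp$.
\item \cite[Table 1]{GalP} A non-zero irreducible Riemannian holonomy algebra $\h$ is spanned by the values of $\cP_0(\h)$ if and only if it is of Ricci-flat type. It satisfies $\cP(\h)=\cP_0(\h)$ if and only if it is special.
\item \cite{DO,DL} The algebra $\so(1,q)$ has no proper irreducible subalgebra. Up to conjugacy, the proper irreducible subalgebras of $\so(2,p)$, $p\ge3$, are $\mf u(1,q)$, $\su(1,q)$ and $\mf u(1)\oplus\so(1,q)\subset\mf u(1,q)$ for $p=2q$, and $\so(1,2)$ acting on $\odot^4\R^2$ for $p=3$.
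\item \cite{Ltn08} A conformal holonomy algebra contained in $\mf u(1,q)$ is contained in $\su(1,q)$.
\end{enumerate}
\end{theo}

\section{Algebraic constraints on the conformal holonomy}

Let $\cN\subset T\setminus\{0\}$ be the light cone. For $x\in\cN$ and $\g\subset\so(T)$, let $\cW_x(\g)$ be the space of $F\in\Lambda^2(x^\perp/\R x)^*\otimes\g$ such that
\[
F(a,b)x=0,\qquad F(a,b)c+F(b,c)a+F(c,a)b=0,\qquad\sum_\alpha\epsilon_\alpha F(a,e_\alpha)e_\alpha=0
\]
for all $a,b,c\in x^\perp$. Here the $e_\alpha$ project to an orthonormal basis of $x^\perp/\R x$, and $\epsilon_\alpha=\la e_\alpha,e_\alpha\ra$.

\begin{de}
An algebra $\g\subset\so(T)$ is \emph{admissible} if, for every dense subset $\mathcal O\subset\cN$, it is spanned by the values of the elements of $\cW_x(\g)$ with $x\in\mathcal O$.
\end{de}

When spanning an admissible algebra we may therefore take $x$ \emph{generic}, that is, outside any prescribed closed nowhere dense subset of $\cN$. The next proof uses the development of $\mathbf x$, which also underlies the curved orbit decomposition of \cite{CGH}.

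\begin{prop}\label{adm}
Conformal holonomy algebras are admissible.
\end{prop}

\begin{proof}
Let $\g\subset\so(\cT_p)$ be the holonomy algebra and $\gamma$ a path from $p$ to $q$. Transport $\mathbf x_q$ and $\mathcal F_q$ back along $\gamma$, using $T_qM=\mathbf x^\perp/\R\mathbf x$. This gives $x_\gamma\in\cN$ and, by (\ref{tractor}), a tensor $F_\gamma\in\cW_{x_\gamma}(\g)$. By the Ambrose--Singer theorem the values of all $F_\gamma$ span $\g$.

Prolong $\gamma$ by the radial paths of a chart centred at $q$. We obtain paths $\gamma(q')$ depending smoothly on $q'$. Since $D_X\mathbf x=X$, the map $q'\mapsto[x_{\gamma(q')}]$ into the projectivised cone has invertible differential at $q$. So $[x_{\gamma(q')}]$ lies in the image of $\mathcal O$ for a sequence of points $q'\to q$. The space $\cW_x(\g)$ depends only on $[x]$, and the corresponding $F_{\gamma(q')}$ converge to $F_\gamma$. Linear subspaces are closed, so the claim follows.
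\end{proof}

\begin{lem}\label{vector}
If $\g$ is admissible and $\g a\subset\R b$ for some $a,b\in T$, then $\g a=0$.
\end{lem}

\begin{proof}
We may assume $b\ne0$. If $A\in\g$ annihilates $x$, then $Aa\perp x$. Generic $x$ is not orthogonal to $b$, so $Aa=0$.
\end{proof}

\begin{lem}\label{nondeg}
Let $\g$ be admissible and let $U\neq0,T$ be a non-degenerate invariant subspace. Then $\g$ is spanned by the values of Ricci-flat elements of $\cK(\g)$. If $\dim U\le4$, then $\g$ acts trivially on $U$.
\end{lem}

\begin{proof}
Write $x=x'+x''\in U\oplus U^\perp$. For generic $x$ neither component is isotropic. The values of $F\in\cW_x(\g)$ annihilate $x'$ and $x''$. Hence $F$ is a Ricci-flat curvature tensor on the non-degenerate space $\{x',x''\}^\perp$, which is a complement of $\R x$ in $x^\perp$. Extend it by zero to $T$. Its part on $U$ is supported on $U\cap x'^\perp$, which has dimension $\dim U-1$.
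\end{proof}

We next recall the curvature tensors that preserve a lightlike line \cite{GalR}. Let $L=\R k\oplus E\oplus\R l$, with $k,l$ lightlike and $\la k,l\ra=1$. If the values of a curvature tensor $\cR$ on $L$ preserve $\R k$, then pair symmetry and the Bianchi identity give
\begin{equation}\label{comp}
\begin{aligned}
\cR(e,e')&=R(e,e')+k\wedge Q(e,e'),&\cR(k,e)&=0,\\
\cR(e,l)&=P(e)+k\wedge(Se+\la b,e\ra l),&\quad\cR(k,l)&=k\wedge(b+\kappa l).
\end{aligned}
\end{equation}
Here $R\in\cK(\so(E))$, $P\in\cP(\so(E))$, $S$ is symmetric, $b\in E$, $\kappa\in\R$, and
\[
\la Q(e,e'),e''\ra=-\la P(e'')e,e'\ra.
\]
The Ricci endomorphism satisfies
\begin{equation}\label{ricci}
Ric(k)=-\kappa k,\qquad Ric(l)=(\tr S)k-b-\ric P-\kappa l,\qquad Ric(e)\equiv Ric_R(e)\bmod k.
\end{equation}

Now let $x=x_0+z+v\in V^*\oplus E\oplus V$ be lightlike and not in $V$. Then $x_0\ne0$. Choose a basis $y,k$ of $V$ and $l\in V^*$ such that $x_0,l$ is the dual basis. Thus $k$ spans $V\cap x^\perp$.

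\begin{lem}\label{values}
Let $\g\subset\mf p$, let $\h$ be its projection to $\so(E)$, and let $F\in\cW_x(\g)$. Then there are a Ricci-flat $R\in\cK(\h)$, an element $P\in\cP(\h)$, a trace-free symmetric $S$ and $c\in E$ with the following property. With $b=-\ric P$ and $Q$ as above, the span of the values of $F$ modulo $\Lambda^2V$ is the span of
\begin{gather}
R(e,e')+\big[k\otimes Q(e,e')-y\otimes R(e,e')z\big],\label{v1}\\
k\wedge(\la b,e\ra l+\la c,e\ra x_0)+P(e)+\big[k\otimes(Se+\la c,e\ra z)-y\otimes P(e)z\big],\label{v2}\\
\big[k\otimes b\big],\label{v3}
\end{gather}
for $e,e'\in E$. The square brackets mark the components in $V\otimes E$.
\end{lem}

\begin{proof}
First let $x=x_0$. The annihilator of $x_0$ in $\mf p$ is $\so(E)\oplus k\wedge(E\oplus\R l\oplus\R x_0)$. So $F=\cR+\gamma\,k\wedge x_0$ on $L$, where $\gamma$ is a $2$-form. The conditions on $F$ say that $\cR$ is a Ricci-flat curvature tensor, that $\gamma\wedge\la k,\cdot\ra=0$, and that $\gamma(k,\cdot)=0$. Hence the only component of $\gamma$ is $\gamma(e,l)=\la c,e\ra$. Now (\ref{comp}) and (\ref{ricci}) give the claim with $z=0$.

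In general $x=\Phi x_0$ with $\Phi=\exp(y\wedge(z+tk))$ for some $t\in\R$. So $F$ is the transform under $\Phi$ of an element of $\cW_{x_0}(\mf p)$. It remains to note that
\[
\Ad(\Phi)A\equiv A-Ay\wedge z-y\wedge Az\mod\Lambda^2V\qquad\text{for }A\in\mf p.\qedhere
\]
\end{proof}

\section{Ricci-flat metrics and cones}

A \emph{cone} is a metric $\pm dr^2+r^2g$. We call it spacelike or timelike according to the sign. Its Euler field $w=r\partial_r$ satisfies $\nabla w=\mathrm{id}$. Conversely, a non-null vector field with this property makes a metric locally a cone.

The \emph{affine connection} of a metric is the sum of the Levi-Civita form and the solder form. Its holonomy algebra fixes a point if and only if, on the universal cover, there is a vector field with $\nabla w=\mathrm{id}$ \cite[IV.7]{KN}. By (\ref{tractor}), the conformal holonomy of a Ricci-flat metric is its affine holonomy, with the translations embedded by $a\mapsto\mathbf y\wedge a$.

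\begin{lem}\label{blocks}
Let $\lak\subset\so(U)$ be of Ricci-flat type.
\begin{enumerate}
\item If $\dim U\ge4$ and $U$ has index at most $1$, there is an analytic Ricci-flat metric with affine holonomy algebra $\lak\ltimes U$.
\item If $\dim U\ge5$, there is an analytic Ricci-flat cone with holonomy algebra $\lak$. It can be chosen spacelike if $U$ has index at most $1$, and timelike if $U$ has index $1$ or $2$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For $\lak=\so(U)$ take the Lorentzian or Riemannian Schwarzschild--Tangherlini metric, whose curvature operator is invertible. For special $\lak$ take a compact simply connected manifold with this holonomy \cite{Joy}. The translations in the affine holonomy algebra form an invariant subspace of $U$. If it were zero, the algebra would be semisimple and would fix a point, giving $w$ with $\nabla w=\mathrm{id}$. In the first case this contradicts $R(\cdot,\cdot)w=0$. In the second it contradicts the divergence theorem.

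2. For special $\lak$ these are the cones over suitable Sasaki--Einstein, $3$-Sasakian, nearly K\"ahler and nearly parallel $G_2$ manifolds, see \cite{Bry,Bar,Arm}.

For $\lak=\so(U)$ take as base a product of two space forms of dimensions at least $2$, with $Ric=\pm(\dim U-2)g$. For $a,b$ tangent to different factors, the cone curvature $R(a,b)$ is a non-zero multiple of $a\wedge b$. These elements generate $\so(w^\perp)$. Since $(\nabla_cR)(a,b)w=-R(a,b)c$, the holonomy algebra is strictly larger. As $\so(U)/\so(w^\perp)$ is irreducible, it equals $\so(U)$.

For $\lak=\su(1,q)$ take as base the Lorentzian Sasaki--Einstein manifold over the K\"ahler--Einstein product $\C H^1\times\C H^{q-1}$. The cone is Ricci-flat and pseudo-K\"ahler. On $(\C w)^\perp$ its curvature is the curvature of the product minus that of $\C H^q$. The mixed values are non-zero multiples of $a\wedge b+Ja\wedge Jb$, and these generate $\su(q)$. As before, the holonomy does not preserve $\C w$. It therefore contains the summand $\C^q$ of $\su(1,q)=\su(q)\oplus\R\oplus\C^q$, which generates $\su(1,q)$.
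\end{proof}

The next lemma is due to Leitner and Armstrong \cite{Ltn04,Arm}. We allow $m_\pm=0$ and $m_\pm=1$.

\begin{lem}\label{product}
Let $(M_\pm,g_\pm)$ have dimension $m_\pm$ and satisfy $Ric=\pm(m_\pm-1)g_\pm$. Then the conformal holonomy algebra of $M_-\times M_+$ is the direct sum of the holonomy algebras of the Ricci-flat cones $\pm dr^2+r^2g_\pm$.
\end{lem}

\begin{proof}
We have $\mathsf P=\frac12(g_+-g_-)$. So $D_X=\nabla_X+(\mathbf y\pm\frac12\mathbf x)\wedge X$ for $X\in TM_\pm$. Identifying $\pm(\mathbf y\pm\frac12\mathbf x)$ with $\partial_r$ makes $D$ the product of the two cone connections along $r=1$. Finally, a cone connection is the pull-back of its restriction to $r=1$.
\end{proof}

\section{Lorentzian metrics with recurrent lightlike vector field}\label{metrics}

Fix $(\laa,\h,N)$ as in Theorem \ref{main}(c) and let $\g$ be the corresponding algebra. For $k\in V$ write $N(k)=\{e\mid k\otimes e\in N\}$, and likewise for the summands of $N$. If $\mu_i\le1$, then $N_i(k)=0$ except for at most one line $\R k$, because $N_i(k)$ is a submodule of $E_i$. If $N_0$ consists of $s$ chains, then $\dim N_0(k)=s$ for all $k\ne0$.

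\paragraph{The data.}
Decompose $E=E'\oplus E''\oplus E'''$ orthogonally, where
\[
E'=\operatorname{im}\iota\oplus\bigoplus_{\mu_i=2}E_i,\qquad E''=\bigoplus_{\mu_i=1}E_i.
\]
Accordingly $\h=\h'\oplus\h''\oplus\h'''$ and $N=N'\oplus N''$. If $\laa\ne0$, invariance forces $N'=V\otimes E'$. If $\laa\supset\lasl(V)$, it also forces $E''=0$. We can choose a basis $y,k$ of $V$, with dual basis $x,l$, such that
\[
N''=\{\ve k\otimes e+y\otimes qe\mid e\in E''\},\qquad q\in\mathrm{End}_\h(E'').
\]
If $\laa=0$, take $y$ with $N''(y)=0$, and $\ve=1$. Otherwise take $\ve=0$ and $q=\mathrm{id}$, with $\laa y=0$ in the case $\laa=\aff$. Let $I$ be an open interval on which $\ve u+q$ is invertible, and put $k_u=k-uy$ and $x_u=x+ul$.

By condition (1) and Lemma \ref{blocks} there are analytic Ricci-flat Riemannian manifolds $M''$ and $M'''$ as follows. The affine holonomy algebra of $M''$ is $\h''\ltimes E''$. The manifold $M'''$ is a product of cones and a Euclidean space, with holonomy algebra $\h'''\subset\so(E''')$. Shrink both to balls. Choose analytic orthonormal coframes $\vartheta'',\vartheta'''$ whose connection forms $\omega'',\omega'''$ take values in $\h'',\h'''$. The Euler field of $M'''$ is a function $w:M'''\to E'''$ with $dw+\omega'''w=\vartheta'''$. Fix a point $o\in M'''$.

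The remaining data are analytic functions of $u\in I$:
\begin{itemize}
\item $P\in\cP(\h')$, with $P\in\cP_0(\h')$ if $\laa\subset\lasl(V)$; we put $b=-\ric P$;
\item $c\in E'$, with $c=0$ unless $\laa\supset\lasl(V)$;
\item a trace-free symmetric endomorphism $\Sigma$ of $E'$ with image in $N'(k_u)$.
\end{itemize}
Note that $\ve b=0$, and that $c\neq0$ implies $E''=0$.

\paragraph{The metric.}
Let $M=\R\times I\times E'\times M''\times M'''$, with coordinates $v,u,z$ on the first three factors. Let $z_0$ be the $E_0$-component of $z$, and let a dot denote $\partial_u$. Define
\begin{equation}\label{metric}
g=2\,du\,\tau+\la\theta,\theta\ra,\qquad\theta=dz+(\ve u+q)\vartheta''+\vartheta''',\qquad\tau=dv+\alpha+\beta+f\,du.
\end{equation}
Here $\alpha=\frac23\la P(z)z,dz\ra$. The form $\beta$ is an analytic primitive on $M''$ of the parallel $2$-form $\ve\la\vartheta''\wedge q\vartheta''\ra$, with $\beta=0$ if $\ve=0$. With $\phi=\la c,z\ra$ and $n'=\dim E'$, we set
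\[
f=-v\la b,z\ra+f_0,\qquad f_0=f_1-\tfrac12\la\Sigma z,z\ra-\tfrac12\phi\Big(|w|^2-|w(o)|^2+\tfrac{n'}{n'+2}|z|^2\Big).
\]
To define $f_1$, put $Y_P=\frac23\big(\dot P(z)z-\la b,z\ra P(z)z\big)$ and
\[
S_Pe=\partial_eY_P-\big(\dot P(z)+P(z)^2-\la b,z\ra P(z)\big)e-\alpha(e)b\qquad(e\in E').
\]
The trace of $S_P$ is a polynomial in $z-z_0$ without constant term. Fix a linear right inverse of the Laplacian on such polynomials which raises degrees by two, and apply it to $\tr S_P$. The result is $f_1$. It satisfies $\Delta f_1=\tr S_P$ and $f_1=O(|z|^3)$.

The terms involving $P$ follow Galaev's metrics in \cite{GalM,GalE}. The term containing $|w|^2$ is modelled on the ambient metrics of pp-waves in \cite{LN10}.

\begin{prop}\label{walker}
The metric (\ref{metric}) is analytic and Lorentzian. The lightlike vector field $\partial_v$ is recurrent, and $Ric=n\phi\,du^2$.
\end{prop}

\begin{proof}
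The solder form is $\Theta=\tau k+\theta+du\,l$. We claim that the Levi-Civita form is $\Gamma=\lambda\,k\wedge l+\omega+k\wedge\psi$, where
\[
\lambda=\la b,z\ra du,\qquad\omega=P(z)du+\omega''+\omega''',\qquad\psi=P(z)dz+\ve\vartheta''+Y\,du,
\]
and $Y=Y_P+vb-\grad f_0$. Gradients, Hessians and Laplacians are taken along $E'\times M'''$. Vanishing torsion means
\[
\lambda\wedge du=0,\qquad d\theta+\omega\wedge\theta+\psi\wedge du=0,\qquad d\tau-\lambda\wedge\tau=\la\psi\wedge\theta\ra.
\]
The first equation is clear. The second holds because $q$ commutes with $\omega''$. The cyclic identity for $P$ gives $d_z\alpha=\la P(z)dz\wedge dz\ra$. So both sides of the third equation equal $d_z\alpha+d\beta+du\wedge\la Y,\theta\ra$. This proves the claim, and shows that $\partial_v$ is recurrent.

The curvature form is $d\lambda\,k\wedge l+(d\omega+\omega\wedge\omega)+k\wedge\Psi$, where $\Psi=d\psi+\omega\wedge\psi-\lambda\wedge\psi$. Explicitly,
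\[
\Psi=P(dz)\wedge dz+du\wedge\big(\dot P(z)+P(z)^2-\la b,z\ra P(z)\big)dz+(dY+\omega'''Y)\wedge du.
\]
We read off the components (\ref{comp}) in the frame dual to $\Theta$. The components $P$ and $b$ are the given ones, $\kappa=0$, and $S=S_P-\operatorname{Hess}f_0$, extended by zero to $E''$.

The component $R$ is the sum of the curvature of $M'''$ and of multiples of the curvatures of the factors of $M''$. Indeed, on each $E_i\subset E''$ the map $\ve u+q$ is a multiple of an isometry $O$ commuting with $\h_i$, and pair symmetry gives $R_i(O\cdot,O\cdot)=R_i$. So $R$ is Ricci-flat, and (\ref{ricci}) gives $Ric=(\tr S)\,du^2$.

Finally, $\Delta|w|^2=2\dim E'''$ and $\Delta(\phi|z|^2)=(2n'+4)\phi$. Hence $\tr S=(n'+\dim E''')\phi=n\phi$.
\end{proof}

\begin{prop}\label{hol}
In a suitable frame, the conformal holonomy algebra $\lak$ of (\ref{metric}) lies in $\g+\Lambda^2V$. Moreover, $\lak+\Lambda^2V$ contains $\h''$, $N''$, $\h'''$ and, for all $u\in I$ and $e\in E'$, the element
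\begin{equation}\label{Xi}
\Xi_u(e)=P(e)+k_u\wedge\big(\Sigma e+\la b,e\ra l-\la c,e\ra x_u\big).
\end{equation}
\end{prop}

\begin{proof}
We have $\mathsf P=\phi\,du^2$. So the tractor connection form is
\[
\Omega=\Gamma+y\wedge\Theta+\phi\,du\,x\wedge k,
\]
and it takes values in $\mf p$. We compute modulo the ideal $\Lambda^2V$.

The gauge transformation $\exp(-y\wedge(z_0+w))$ subtracts
\[
y\wedge(dz_0+\vartheta''')+\phi\,du\,k\wedge(z_0+w)
\]
from $\Omega$. The $E'''$-component of $Y$ is $\phi w$, so this removes the whole $V\otimes E'''$-component. Next apply $\exp(-u\,y\wedge l)$. It removes the term $du\,y\wedge l$ and replaces $k,x$ by $k_u,x_u$. With $Y'$ the $E'$-component of $Y$, the resulting form is
\begin{align*}
\widetilde\Omega\equiv{}&\Big(P(z)+k_u\wedge\big(\la b,z\ra l-\phi x_u+Y'-\phi z_0\big)\Big)du+k_u\wedge P(z)dz+y\wedge d(z-z_0)\\
&+\omega''+(\ve k\wedge\vartheta''+y\wedge q\vartheta'')+\omega'''.
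\end{align*}
Now $k_u\wedge l$ annihilates $y$, and $k_u\wedge x_u\in\lasl(V)$. By the restrictions on $b$ and $c$, the $\gl(V)$-part therefore lies in $\laa$. If $\laa\neq0$, the remaining terms lie in $\h\oplus N$ because $N'=V\otimes E'$. If $\laa=0$, we need in addition that the $E_0$-component of $Y'$ lies in $N_0(k_u)$. This holds because it is the $E_0$-component of $\Sigma z$. So $\lak\subset\g+\Lambda^2V$.

Take a base point with $v=0$, $z=0$ and $M'''$-component $o$. On the slices $M''$ and $M'''$ through it, $\widetilde\Omega$ is the affine connection of $M''$ and the Levi-Civita connection of $M'''$, respectively. This gives $\h''$, $N''$ and $\h'''$.

On the slice $I\times E'$ we have $\widetilde\Omega(\partial_u)\equiv\Xi_u(z)+O(|z|^2)$. Along $z=0$, the value $\widetilde\Omega(\partial_e)$ does not depend on $u$. Thus, modulo $\Lambda^2V$, parallel transport along $z=0$ is trivial, and the curvature on $(\partial_e,\partial_u)$ is $\Xi_u(e)$.
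\end{proof}

\section{Proof of Theorem \ref{main}}

That (b) implies (a) is trivial. We first show that (a) implies (c). By Proposition \ref{adm} it suffices to consider an admissible algebra $\g\subset\mf p$. Let $\laa$, $\h$ and $\lal$ be its projections to $\gl(V)$, $\so(E)$ and $\gl(V)\oplus\so(E)$. The symbols $R,P,Q,S,b,c,k,y,z$ refer to Lemma \ref{values}.

\begin{lem}\label{linear}
The algebra $\laa$ is $0$, $\lasl(V)$, $\aff$ or $\gl(V)$, the algebra $\h$ is a Riemannian holonomy algebra, and $\lal=\laa\oplus\h$. If $\laa\subset\lasl(V)$, then every $\h_i$ is of Ricci-flat type.
\end{lem}

\begin{proof}
By (\ref{v2}), $\laa$ is spanned by endomorphisms of rank one with image $\R k$, and we may require $\R k$ to avoid any given line. Suppose that $\laa\ne0$ preserves a line. Then these generators annihilate the line, so $\laa\subset\aff$. Also $\dim\laa\neq1$, since otherwise all generators would have the same image. Hence $\laa=\aff$. If $\laa$ is irreducible, it contains $\lasl(V)$, because the other irreducible subalgebras lie in $\gl(1,\C)$ and have no elements of rank one.

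The algebra $\h$ is spanned by the values of the tensors $P$ and $R$. So Theorem \ref{quoted}(1) applies. The trace of (\ref{v2}) on $V$ is $-\la b,e\ra$. Thus $\laa\subset\lasl(V)$ if and only if $b$ always vanishes, and in that case Theorem \ref{quoted}(2) applies to each $\h_i$.

Suppose that $\lal\neq\laa\oplus\h$. Then $\laa$ and $\h$ have a common non-zero quotient, which is a compact Lie algebra. The only possibility is that $\laa\not\subset\lasl(V)$ and that the quotient map is the trace. So there is a central $Z\in\h$ with $\tr B=\tr(ZA)$ for all $(B,A)\in\lal$. Summing the cyclic identity for $P$ over the triples $(e,e_a,Ze_a)$ gives
\[
\tr(ZP(e))=2\la Z\ric P,e\ra.
\]
Applied to (\ref{v2}), this yields $b=2Zb$. As $Z$ is skew, $b$ always vanishes, a contradiction.
\end{proof}

Put $N=(\g+\Lambda^2V)\cap(V\otimes E)$. This is an $\lal$-submodule.

\begin{lem}\label{split}
After conjugation by an element of $\exp(V\otimes E)$ we have $\g+\Lambda^2V=\lal\oplus N\oplus\Lambda^2V$.
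\end{lem}

\begin{proof}
Modulo $N\oplus\Lambda^2V$, the algebra $\g$ is the graph of a cocycle
\[
\varphi=\sum_i\varphi_i:\lal\to\bigoplus_{i\ge0}(V\otimes E_i)/N_i.
\]
Conjugation changes $\varphi$ by an arbitrary coboundary. For $i\ge1$ the Casimir element of $\h$ acts invertibly on the $i$-th summand, so $\varphi_i$ is a coboundary. If $\laa\supset\lasl(V)$, the same holds for $\varphi_0$, using the Casimir element of $\lasl(V)$. If $\laa=0$, then $\lal=\h$ is semisimple, and $\varphi_0$ is again a coboundary.

Let $\laa=\aff$ be the annihilator of $y_0$, and complete $y_0$ to a basis $y_0,k_0$. Then $\laa$ is spanned by $B_1:k_0\mapsto k_0$ and $B_2:k_0\mapsto y_0$, with $[B_1,B_2]=-B_2$. On $(V\otimes E_0)/N_0$ the map $B_1$ is a projection whose kernel is the image of $y_0\otimes E_0$. After subtracting a coboundary, $\varphi_0(B_1)$ lies in this kernel. The cocycle identity now gives $B_1\varphi_0(\h)=0$ and $B_1\varphi_0(B_2)=-\varphi_0(B_2)$. So all values of $\varphi_0$ lie in the kernel.

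Put $E_*=\{e\in E_0\mid V\otimes e\subset N_0\}$. Invariance under $\laa$ gives $N_0\subset V\otimes E_*+y_0\otimes E_0$. Hence $\g e\subset\R y_0$ for every $e\in E_0\cap E_*^\perp$, and so $\g e=0$ by Lemma \ref{vector}. The $V\otimes E_0$-components of $\g$ therefore lie in $V\otimes E_*\subset N_0$. This means that $\varphi_0=0$.
\end{proof}

From now on $\g$ is in this position. For every $F\in\cW_x(\g+\Lambda^2V)$, the square brackets in (\ref{v1})--(\ref{v3}) then lie in $N$. Subscripts $i$ denote the components belonging to $E_i$.

\begin{lem}\label{conditions}
The space $N_0$ consists of chains, and conditions (1)--(4) hold.
\end{lem}

\begin{proof}
\emph{Chains.} The $V\otimes E_0$-components of (\ref{v1})--(\ref{v3}) lie in $k\otimes E_0$. So $N_0$ is spanned by the spaces $k\otimes N_0(k)$, even if finitely many lines $\R k$ are omitted. Contraction with $\xi\in V^*$ defines a pencil of maps $N_0\to E_0$ without common kernel. The kernel of $\xi$ is $k\otimes N_0(k)$, where $\xi(k)=0$.

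By Kronecker's theorem \cite[Chapter XII]{Gan}, the pencil is a direct sum of contraction pencils $\odot^{d+1}V\to\odot^dV$, $d\ge0$, and of a pencil that is injective for all but finitely many lines $\R\xi$. The kernels for the remaining $\xi$ span $N_0$, so the last summand has zero domain. Thus $N_0$ consists of chains.

\emph{Conditions (1) and (4).} Let $\mu_i\le1$. For generic $x$ we have $N_i(k)=0$ and $z_i\neq0$. By (\ref{v3}), $b_i=0$. So $\h_i$ is spanned by values of $\cP_0(\h_i)$ and is of Ricci-flat type.

If $\dim E_i=3$, then $R_i=0$. Now (\ref{v1}) gives $Q_i=0$, that is, $P_i=0$. Then $\h_i=0$, which is absurd. If $\mu_i=0$, then (\ref{v1}) gives $P_i=0$ and $R_i(\cdot,\cdot)z_i=0$. So $\h_i$ is spanned by Ricci-flat tensors on hyperplanes of $E_i$, and $\dim E_i\ge5$. Together with Lemma \ref{linear} this proves (1).

If $\laa\not\subset\lasl(V)$, then $b_i\neq0$ for some $i\ge1$ and some $F$ at a generic $x$. By the above $\mu_i=2$, and $\h_i$ is not special by Theorem \ref{quoted}(2). This is (4).

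\emph{Condition (3).} Suppose that $N=0$. Then $P=0$, and (\ref{v2}) gives $Se=-\la c,e\ra z$. A trace-free symmetric map of rank at most one vanishes. So $c=0$ for generic $x$, and $\laa=0$.

\emph{Condition (2).} Suppose that $\laa=0$, $s=1$ and all $\mu_i\le1$. Then $b=c=0$. Let $x$ be generic. For $\mu_i=1$ the map $N_i\to E_i$, $\nu\mapsto\nu x_0$, is injective and hence bijective. So there is $\nu\in\bigoplus_{\mu_i=1}N_i$ such that
\begin{equation}\label{move}
\exp(\nu)x\text{ has }z_i=0\text{ for all $i$ with }\mu_i=1.
\end{equation}
Conjugation by $\exp\nu$ preserves $\g+\Lambda^2V$ and does not change components in $V\otimes E_0$. So we may assume that $x$ itself has this property.

Then (\ref{v2}) gives $(Se)_i=0$ for all $i\ge1$, and $Se\in N_0(k)$. Thus $S$ has rank at most one and vanishes. All $V\otimes E_0$-components of $F$ are therefore zero. Hence $N_0=0$, contradicting $s=1$.
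\end{proof}

\begin{lem}\label{centre}
If $\g$ is admissible and $\g+\Lambda^2V=\lal\oplus N\oplus\Lambda^2V$, then $\g=\lal\oplus N\oplus[N,N]$.
\end{lem}

\begin{proof}
If $[N,N]\neq0$, then $\Lambda^2V\subset\g$ and we are done. Let $[N,N]=0$. Then no $\mu_i$ equals $2$. Also $s=0$, because $k\otimes\iota_j(k^{d_j})$ and $k'\otimes\iota_j(k'^{d_j})$ do not commute if $k'$ is close to $k$ and independent of it. Conditions (3) and (4) now force $\laa=0$. So $\g_*=\h\ltimes N$ is perfect, and $\g_*=[\g,\g]\subset\g$.

For the reverse inclusion, let $A+\nu+\zeta\in\h\oplus N\oplus\Lambda^2V$ annihilate a generic $x$. We must show that $\zeta=0$. Conjugation by $\exp N$ does not change $\zeta$, so by (\ref{move}) we may assume that $z_i=0$ whenever $\mu_i=1$. Then the $V$-component of $(A+\nu+\zeta)x$ is $\zeta x_0$. Hence $\zeta=0$.
\end{proof}

This proves that (a) implies (c). It remains to realise the algebras.

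\begin{proof}[Proof that (c) implies (b)]
Take the metric (\ref{metric}) and let $\lak$ be its conformal holonomy algebra. By Proposition \ref{walker} the metric has the required properties.

The spaces $N'(k_u)$ have a constant dimension $\rho$ and depend analytically on $u$. So the data $(P,c,\Sigma)$ range over an analytic vector bundle on $I$ with a global analytic frame. By polynomial interpolation we can prescribe them at any finite number of points. At distinct points we prescribe the following values, each time setting the other two data equal to zero.
\begin{itemize}
\item Let $P$ run through a basis of $\cP_0(\h')$ if $\laa\subset\lasl(V)$, and of $\cP(\h')$ otherwise. By Theorem \ref{quoted} and condition (1), the values of these $P$ span $\h'$.
\item If $\laa\not\subset\lasl(V)$, take $P$ with $b\ne0$ at two points. This is possible by (4). The two elements $k_u\wedge l$ span $\aff$.
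\item If $\laa\supset\lasl(V)$, take $c\neq0$ at three points. This is possible since $E'\ne0$ by (3) or (4). The three elements $k_u\wedge x_u$ span $\lasl(V)$.
\item If $\rho\ge2$, take $\Sigma$ with image $N'(k_u)$ at so many points that the spaces $k_u\otimes N'(k_u)$ span $N'$.
\end{itemize}
By Proposition \ref{hol}, $\lak$ projects onto $\laa$ and onto $\h$. By Lemma \ref{linear} it projects onto $\laa\oplus\h$.

If $\rho\neq1$, then $\lak+\Lambda^2V$ contains $N'$ and $N''$. If $\rho=1$, then $s=1$ and no $\mu_i$ equals $2$. By (2) and (4) we have $\laa=\lasl(V)$, and so $N\cong V$ is irreducible. Condition (3) holds for the admissible algebra $\lak$ by Lemma \ref{conditions}, so again $N\subset\lak+\Lambda^2V$.

In all cases $\lak+\Lambda^2V=\g+\Lambda^2V$. Lemma \ref{centre} gives $\lak=\g$.
\end{proof}

\section{Proof of Theorem \ref{rest}}

\paragraph{Necessity.}
Let $\g$ be a conformal holonomy algebra without an invariant totally isotropic plane.

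Suppose first that it has no invariant lightlike line. Then all invariant subspaces are non-degenerate. So $T=T_0\oplus\dots\oplus T_r$, with $T_0$ trivial and the other summands irreducible and non-trivial.

No $T_i$ is the $5$-dimensional module $\odot^4\R^2$ with $\g$ acting through $\so(1,2)$. Indeed, every non-zero element of $\so(1,2)$ has a $1$-dimensional kernel there. So the vectors with non-zero annihilator form a closed semialgebraic set of dimension at most $3$. The $T_i$-component of a generic $x$ avoids this set: if $T_i=T$, then $\dim\cN=4$, and otherwise the projection $\cN\to T_i$ is generically a submersion. An admissible algebra would therefore act trivially on $T_i$.

If $T$ is irreducible, Theorem \ref{quoted}(3) and (4) now leave only $\so(2,m)$ and $\su(1,m/2)$. Otherwise Lemma \ref{nondeg} shows that $\g=\bigoplus\g_i$, that $\dim T_i\ge5$, and that each $\g_i$ is spanned by values of Ricci-flat curvature tensors. Such a tensor with values in $\mf u(1,q)$ has values in $\su(1,q)$. By Theorem \ref{quoted}, each $\g_i$ is of Ricci-flat type. This is the case $j=0$.

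Now let $\R y$ be an invariant lightlike line. By Lemma \ref{vector}, $\g y=0$. So $\g\subset\so(L)\ltimes y\wedge L$, where $L$ is a Lorentzian complement of $\R y$ in $y^\perp$. For $x\not\perp y$, an element of $\cW_x(\g)$ is a Ricci-flat curvature tensor on $\{x,y\}^\perp\cong L$. Hence the projection $\lak\subset\so(L)$ of $\g$ is spanned by values of Ricci-flat elements of $\cK(\lak)$.

The algebra $\lak$ preserves no lightlike line, since $\g$ preserves no isotropic plane. As before, $L=L_0\oplus T_1\oplus\dots\oplus T_r$ and $\lak=\bigoplus\g_i$, with $\g_i$ of Ricci-flat type and $\dim T_i\ge4$. Since $\lak$ is semisimple, after conjugation $\g=\lak\ltimes y\wedge L'$ for a submodule $L'\subset L$. Lemma \ref{vector} gives $\g L_0=0$. So, after renumbering, $L'=T_1\oplus\dots\oplus T_j$. The remaining $T_i$ are $\g$-invariant, and have dimension at least $5$ by Lemma \ref{nondeg}.

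\paragraph{Sufficiency.}
Let $j>0$. Take the product of the metrics of Lemma \ref{blocks}(1) for $i\le j$, of the cones of Lemma \ref{blocks}(2) for $i>j$, and of a flat space modelled on $(y^\perp\cap T_0)/\R y$. This is an analytic Ricci-flat Lorentzian metric. Its affine holonomy algebra, and hence its conformal holonomy algebra, is $\g$.

Let $j=0$ and let $T$ be reducible. Write $T$ as the orthogonal sum of $T_1,\dots,T_r$ and of non-null lines in $T_0$. One summand $T_-$ can be chosen so that it contains a timelike vector and $T_+=T_-^\perp$ contains a spacelike one. Indeed, if the first summand with a timelike vector has a negative definite complement, take a line in that complement instead.

Realise $T_-$ by a timelike cone. Realise the other summands, which have index at most $1$, by spacelike cones or by lines. The Euler field of their product is spacelike on an open set, so this product is locally a spacelike Ricci-flat cone. Lemma \ref{product} now gives an analytic metric with conformal holonomy algebra $\g$.

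Finally let $\g$ be $\so(2,m)$ or $\su(1,m/2)$. These are known to occur, see \cite{DL}; we include an argument. Let $G$ be the corresponding connected matrix group. It acts transitively on the flat conformal model or on the CR sphere $S^{m-1}\subset\C P^{m/2}$, respectively.

Deform the conformal structure, respectively the hypersurface, inside a small closed ball $K$ so that it is no longer flat. Outside $K$ the adjoint tractor bundle keeps its parallel trivialisation by $\g$. In this trivialisation the holonomy algebra of a neighbourhood of $K$ contains some $\xi\ne0$. Moving the deformation by $a\in G$ replaces $\xi$ by $\Ad(a)\xi$.

Let $d=\dim G$. For small $K$, the tuples $(a_1,\dots,a_d)$ for which the balls $a_iK$ are disjoint form a non-empty open set. Since $\g$ is simple, the $\Ad(a_i)\xi$ form a basis of $\g$ for a dense set of tuples. Choose a tuple in both sets and perform all $d$ deformations. The result has holonomy algebra $\g$. In the CR case we pass to the Fefferman space. It is an $m$-dimensional Lorentzian circle bundle whose normal conformal Cartan connection is induced by the canonical CR connection \cite{CG}, so it has the same holonomy algebra. \qed

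\begin{proof}[Proof of Corollary \ref{berger}]
Add a trivial spacelike line to $T$. The conditions of Theorems \ref{main} and \ref{rest} are unaffected, and the representation becomes reducible. By the constructions above, $\g$ is the conformal holonomy algebra of an analytic metric in dimension $m+1$. The new line gives locally a parallel spacelike tractor. So on some open set the conformal class contains an Einstein metric of negative scalar curvature \cite[Section 2]{Lei06}. By Lemma \ref{product} with $m_+=0$, the Ricci-flat cone over this metric has holonomy algebra $\g\subset\so(2,m)$.
\end{proof}

\section{Plane waves and low dimensions}

Chains with $d_j>0$ already appear for plane waves.

\begin{ex}
Consider the Ricci-flat plane wave
\[
g=2\,du\,dv+\sum_{a=1}^4dz_a^2+(z_1+uz_2)(z_3+uz_4)\,du^2.
\]
It has the form (\ref{metric}) with $P=0$ and $c=0$, and the image of $\Sigma$ is spanned by $e_1+ue_2$ and $e_3+ue_4$. These images span $\R^4$, so the metric is indecomposable.

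By Proposition \ref{hol} and Lemma \ref{centre}, its conformal holonomy algebra is $N\oplus\Lambda^2V$. Here $N$ is spanned by all $k_u\otimes(e_1+ue_2)$ and $k_u\otimes(e_3+ue_4)$, so it consists of two chains with $d_1=d_2=1$. The algebra has dimension $7$. Thus the dimension $2n+1$, stated for indecomposable plane waves in \cite[Proposition 8.1]{Lei06}, is not always attained.
\end{ex}

In low dimensions the two theorems give short lists. Let $\heis_{2d+1}=V\otimes\R^d\oplus\Lambda^2V$ be the Heisenberg algebra.

\begin{cor}
The conformal holonomy algebras of $3$-dimensional Lorentzian manifolds are $0$, $\lasl(2,\R)\ltimes\heis_3$ and $\so(2,3)$. Those of $4$-dimensional Lorentzian manifolds are
\begin{gather*}
0,\qquad\heis_5,\qquad\lasl(2,\R)\ltimes\heis_3,\qquad\lasl(2,\R)\ltimes\heis_5,\\
(\aff\oplus\so(2))\ltimes\heis_5,\qquad(\gl(2,\R)\oplus\so(2))\ltimes\heis_5,\\
\so(1,3)\ltimes\R^{1,3},\qquad\so(1,4),\qquad\so(2,3),\qquad\su(1,2),\qquad\so(2,4).
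\end{gather*}
\end{cor}

\begin{thebibliography}{CGGH16}
\small
\bibitem[ACL19]{ACL} D.~Alekseevsky, V.~Cort\'es, T.~Leistner. Geometry and holonomy of indecomposable cones. arXiv:1902.02493.
\bibitem[ADL14]{ADL} J.~Alt, A.~J.~Di Scala, T.~Leistner. Conformal holonomy, symmetric spaces, and skew symmetric torsion. \emph{Differential Geom. Appl.} 33 (2014).
\bibitem[Arm07]{Arm} S.~Armstrong. Definite signature conformal holonomy: a complete classification. \emph{J. Geom. Phys.} 57 (2007). arXiv:math/0503388.
\bibitem[B\"ar93]{Bar} C.~B\"ar. Real Killing spinors and holonomy. \emph{Comm. Math. Phys.} 154 (1993).
\bibitem[BEG94]{BEG} T.~N.~Bailey, M.~G.~Eastwood, A.~R.~Gover. Thomas's structure bundle for conformal, projective and related structures. \emph{Rocky Mountain J. Math.} 24 (1994).
\bibitem[Bry87]{Bry} R.~L.~Bryant. Metrics with exceptional holonomy. \emph{Ann. of Math.} 126 (1987).
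\bibitem[CG08]{CG} A.~\v Cap, A.~R.~Gover. CR-tractors and the Fefferman space. \emph{Indiana Univ. Math. J.} 57 (2008).
\bibitem[CGGH16]{CGGH} A.~\v Cap, A.~R.~Gover, C.~R.~Graham, M.~Hammerl. Conformal holonomy equals ambient holonomy. \emph{Pacific J. Math.} 285 (2016).
\bibitem[CGH14]{CGH} A.~\v Cap, A.~R.~Gover, M.~Hammerl. Holonomy reductions of Cartan geometries and curved orbit decompositions. \emph{Duke Math. J.} 163 (2014).
\bibitem[DL11]{DL} A.~J.~Di Scala, T.~Leistner. Connected subgroups of $SO(2,n)$ acting irreducibly on $\R^{2,n}$. \emph{Israel J. Math.} 182 (2011).
\bibitem[DO01]{DO} A.~J.~Di Scala, C.~Olmos. The geometry of homogeneous submanifolds of hyperbolic space. \emph{Math. Z.} 237 (2001).
\bibitem[Gal03]{GalR} A.~S.~Galaev. The spaces of curvature tensors for holonomy algebras of Lorentzian manifolds. arXiv:math/0304407.
\bibitem[Gal05]{GalM} A.~S.~Galaev. Metrics that realize all Lorentzian holonomy algebras. arXiv:math/0502575.
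\bibitem[Gal09]{GalE} A.~S.~Galaev. Holonomy of Einstein Lorentzian manifolds. arXiv:0906.1327.
\bibitem[Gal10]{GalP} A.~S.~Galaev. One component of the curvature tensor of a Lorentzian manifold. \emph{J. Geom. Phys.} 60 (2010). arXiv:1001.4441.
\bibitem[Gan59]{Gan} F.~R.~Gantmacher. \emph{The Theory of Matrices}, Vol.~2. Chelsea, 1959.
\bibitem[Joy00]{Joy} D.~D.~Joyce. \emph{Compact Manifolds with Special Holonomy}. Oxford University Press, 2000.
\bibitem[KN63]{KN} S.~Kobayashi, K.~Nomizu. \emph{Foundations of Differential Geometry}, Vol.~I. Interscience, 1963.
\bibitem[Lei06]{Lei06} T.~Leistner. Conformal holonomy of C-spaces, Ricci-flat, and Lorentzian manifolds. \emph{Differential Geom. Appl.} 24 (2006). Numbering as in arXiv:math/0501239.
\bibitem[Lei07]{Lei07} T.~Leistner. On the classification of Lorentzian holonomy groups. \emph{J. Differential Geom.} 76 (2007).
\bibitem[LN10]{LN10} T.~Leistner, P.~Nurowski. Ambient metrics for $n$-dimensional pp-waves. \emph{Comm. Math. Phys.} 296 (2010). arXiv:0810.2903.
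\bibitem[LN12]{LN12} T.~Leistner, P.~Nurowski. Conformal pure radiation with parallel rays. \emph{Classical Quantum Gravity} 29 (2012). arXiv:1107.1675.
\bibitem[Ltn04]{Ltn04} F.~Leitner. Normal conformal Killing forms. arXiv:math/0406316.
\bibitem[Ltn08]{Ltn08} F.~Leitner. A remark on unitary conformal holonomy. In \emph{Symmetries and Overdetermined Systems of Partial Differential Equations}, IMA Vol. Math. Appl. 144, Springer, 2008.
\bibitem[Lis14]{Lis} A.~Lischewski. Reducible conformal holonomy in any metric signature and application to twistor spinors in low dimension. arXiv:1408.1685.
\end{thebibliography}

\end{document}
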